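\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage{fullpage}

\newcommand{\CC}{\mathbb C}
\newcommand{\cpt}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\tH}{\mathtt H}
\newcommand{\Cgen}{\mathtt{C}^*}
\newcommand{\Csep}{\mathtt{SC}^*}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\K}{\mathrm K}
\newcommand{\E}{\mathrm E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\TPro}{TPro}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\cone}{cone}
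\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Model structures on pro-$C^*$-algebras and on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnea, Joachim and Mahanta put a model structure on the category of projective systems of separable $C^*$-algebras. We show that formal systems can be replaced by actual algebras and that separability can be dropped: the category of all pro-$C^*$-algebras is a proper simplicial model category whose homotopy category contains that of all $C^*$-algebras. On limits of separable algebras we obtain a model structure Quillen equivalent to theirs, as they suggested might be possible. Some enlargement is unavoidable, since no model structure on $C^*$-algebras recovers homotopy classes of $*$-homomorphisms, whatever its weak equivalences. For bivariant theories, in contrast, no enlargement is needed. We construct proper stable combinatorial model structures on the category of $C^*$-algebras itself for $\KK$-theory, $\E$-theory, $\K$-theory and every other quotient of Kasparov's category by a localizing subcategory. Both constructions are equivariant for a second countable locally compact group.
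\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

If $C^*$-algebras are thought of as function algebras on noncommutative spaces, then paths of $*$-homomorphisms play the role of homotopies. A good part of homotopy theory carries over to this setting. In particular, the category $\Cgen$ of all $C^*$-algebras and its subcategory $\Csep$ of separable ones are categories of fibrant objects \cite{Sch,AG,Uu}. Hovey \cite[Problem 8.4]{Hov} asked for a Quillen model structure on a suitable category of $C^*$-algebras. Andersen and Grodal \cite{AG} showed that the fibration category structure with homotopy equivalences as weak equivalences does not extend to one, and subsequent constructions have used larger categories.

Barnea, Joachim and Mahanta \cite{BJM} made the problem precise. They asked for a model category $\cD$, with $\Csep$ as a full subcategory, meeting three requirements:
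\begin{enumerate}[(i)]
\item Homotopy equivalences in $\Csep$ are weak equivalences, and the induced functor $\Ho\Csep\to\Ho\cD$ is fully faithful.
\item The objects of $\cD$ depart as little as possible from $C^*$-algebras and, ideally, are familiar to operator algebraists.
\item $\cD$ is proper and simplicial, and it is cocombinatorial, that is, $\cD^\op$ is combinatorial.
\end{enumerate}
The earlier work closest to this paper is the following.
\begin{enumerate}
\item The main theorem of \cite{BJM} (Theorem 3.14 there) gives a solution on the category $\Pro(\Csep)$ of projective systems of separable $C^*$-algebras. Bivariant theories are then modelled by localizing spectrum objects over its opposite. An earlier model of {\O}stv{\ae}r \cite{Ost} uses presheaves of cubical sets.
\item Joachim and Johnson \cite{JJ} model $\KK$-theory on $\nu$-complete locally multiplicatively convex $C^*$-algebras. Datta and Joachim \cite{DJ} have corrected this construction and made it equivariant.
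\item Bunke and D\"unzinger \cite{BD} show that the Dwyer--Kan localizations of $\Cgen$ at the $\KK$-equivalences and at the $\E$-equivalences are presentable stable $\infty$-categories.
\end{enumerate}

The objects in item (1) are formal diagrams, and nonseparable $C^*$-algebras are not among them. It is left open in \cite[Remark 3.24]{BJM} whether the model structure can be transferred to the category $\TPro(\Csep)$ of topological $*$-algebras that are cofiltered limits of separable $C^*$-algebras. In item (2) the category is enlarged so that $-\otimes\cpt$ acquires a left adjoint. Item (3) stays within $\Cgen$, but it works with a category of fibrant objects and not with a model structure.

Our first result, Theorem \ref{t:main}, strengthens the main theorem of \cite{BJM}. It gives a proper simplicial model structure on the classical category of \emph{all} pro-$C^*$-algebras \cite{Ph}, and (i) holds there for all $C^*$-algebras, separable or not. It also shows that the transferred structure on $\TPro(\Csep)$ exists and is Quillen equivalent to $\Pro(\Csep)$. The remaining part of (iii) depends on set theory: $\TPro(\Csep)$ is cocombinatorial if there is a strongly compact cardinal, and it is not if there is no weakly inaccessible cardinal (Proposition \ref{p:cocomb}). One cannot go further in (ii) and use $C^*$-algebras only. Theorem \ref{t:nogo} shows that no full subcategory of $\Cgen$ has a model structure satisfying (i). Unlike the theorem of Andersen and Grodal, it assumes nothing about the fibrations, or about the weak equivalences between nonseparable algebras.

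Our second result, Theorem \ref{t:KK}, shows that this obstruction disappears in bivariant $\K$-theory. For each localizing subcategory $\cN$ of Kasparov's category $\KK^G$, the category of $G$-$C^*$-algebras \emph{itself} has a proper stable combinatorial model structure in which the homotopy classes of maps between separable algebras are the morphisms of $\KK^G/\cN$. This answers Hovey's problem for $\KK$-theory, $\E$-theory and $\K$-theory without the additional objects of items (1) and (2). We do not claim that these structures are simplicial.

The difficulty in Theorem \ref{t:KK} is to attach cells. Pushouts in $\Cgen$ are full amalgamated free products. Their $\KK$-theory is known when both maps are inclusions with conditional expectations \cite{FG}, but attaching maps are arbitrary. We use as cells the corner embeddings $A\to A\otimes\cT_0$, where $\cT_0$ is the reduced Toeplitz algebra, and control their pushouts along every $*$-homomorphism (Proposition \ref{p:corner}). The proof extends the rotation argument by which Cuntz \cite{Cu2} compared free products with direct sums.

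{\bf Overview of the paper.} Section \ref{s:prelim} collects background on pro-$C^*$-algebras and projective systems. In Section \ref{s:pro} we construct the model structure on pro-$C^*$-algebras and then examine requirements (iii) and (ii). Section \ref{s:KK}, which is independent of Section \ref{s:pro}, constructs the model structures on $\Cgen$. Section \ref{s:compare} relates them to the $\infty$-categories of \cite{BD}. The appendix states the recognition theorem used in Section \ref{s:KK}.

\medskip
\noindent
{\bf Notations and conventions:} We fix a second countable locally compact group $G$, which the reader may take to be trivial. From now on $C^*$-algebras carry a continuous $G$-action, all maps are equivariant, subalgebras are closed and invariant, and seminorms are invariant. Algebras and morphisms need not be unital. The symbols $\Cgen$ and $\Csep$ are understood accordingly. For an infinite cardinal $\kappa$, we write $\Cgen_\kappa$ for the essentially small category of algebras having a dense subset of cardinality at most $\kappa$. Thus $\Csep=\Cgen_{\aleph_0}$.

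We put $I=[0,1]$ and $SB=C_0((0,1),B)$, and abbreviate ``completely positive contractive'' to cpc. The mapping cone of $f:X\to Y$ is
$$\cone(f)=\{(x,g)\in X\oplus C_0((0,1],Y)\mid g(1)=f(x)\}.$$
Model categories are complete and cocomplete. Their factorizations are not required to be functorial, but they are functorial in all our examples except possibly $\TPro(\Cgen)$.

\section{Preliminaries: pro-$C^*$-algebras and projective systems}\label{s:prelim}

The material in this section is known, at least for separable algebras without group action. We give the arguments in the generality that we need.

\subsection{The category of $C^*$-algebras}

\begin{lem}\label{l:lp}
The category $\Cgen$ is locally presentable, and its colimits are computed on underlying $C^*$-algebras.
\end{lem}

\begin{proof}
The action of $G$ on the colimit of the underlying $C^*$-algebras is continuous, because it is continuous on generators. An $\aleph_1$-filtered colimit is computed on underlying sets, and the norm of each of its elements is attained at some stage. A separable algebra $A$ has a countable dense $*$-subalgebra over $\mathbb Q(i)$ that is invariant under a countable dense subgroup of $G$. So a morphism out of $A$ amounts to countably many elements subject to countably many equations and norm bounds. Hence $A$ is $\aleph_1$-presentable. Finally, each algebra is the $\aleph_1$-directed union of its separable subalgebras.
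\end{proof}

\subsection{Pro-$C^*$-algebras}

Let $\cC$ be $\Cgen$ or one of the categories $\Cgen_\kappa$. The category $\Pro(\cC)$ consists of the small cofiltered diagrams in $\cC$, with
$$\Hom(X,Y)=\lim_s\colim_t\Hom(X_t,Y_s).$$
For $D\in\cC$ the functor $\Hom(-,D)$ turns cofiltered limits in $\Pro(\cC)$ into colimits, and these functors jointly detect isomorphisms.

Let $\TPro(\cC)$ be the category of topological $*$-algebras with $G$-action that are cofiltered limits of objects of $\cC$, with continuous morphisms. For trivial $G$, $\TPro(\Cgen)$ is the category of pro-$C^*$-algebras of \cite{Ph}.

Let $q$ be a continuous $C^*$-seminorm on $A=\lim_iX_i\in\TPro(\cC)$. Then $A_q=A/\ker q$ is complete \cite[Corollary 1.12]{Ph}. It is a quotient of a subalgebra of some $X_i$, so it lies in $\cC$. Put $\cL A=\{A_q\}_q\in\Pro(\cC)$. We have $A\cong\lim_qA_q$, and $\Hom(A,D)=\colim_q\Hom(A_q,D)$ for $D\in\cC$. As in \cite[Proposition 3.22]{BJM}, this gives an adjunction
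\begin{equation}\label{e:adj}
\cL:\TPro(\cC)\rightleftarrows\Pro(\cC):\lim
\end{equation}
with $\cL$ fully faithful.

\begin{defn}
An object $X$ of $\Pro(\cC)$ is \emph{topological} if the counit $\cL\lim X\to X$ is an isomorphism.
\end{defn}

The topological objects form the essential image of $\cL$. They are closed under retracts.

\begin{lem}\label{l:bicomplete}
The category $\TPro(\cC)$ is complete and cocomplete, and its limits are those of topological $*$-algebras. It is tensored and cotensored over simplicial sets for the enrichment $\Map(A,B)_n=\Hom(A,C(|\Delta^n|,B))$.
\end{lem}

\begin{proof}
The category is closed under topological products and closed subalgebras, which gives limits. The cotensor is $C(|K|,B)$ with the topology of uniform convergence on compact sets. It is the limit of the algebras $C(|K'|,B_q)$ with $K'\subseteq K$ finite. The identities $\Hom(A,C(|K|,B))\cong\Hom(K,\Map(A,B))$ and $C(|K\times L|,B)\cong C(|K|,C(|L|,B))$ follow from the finite case by taking limits.

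Tensors are given by generators and relations, as in \cite{Ph2}. Let $F$ be the algebraic free product of copies of $A$ indexed by the points of $|K|$. A morphism $A\to C(|K|,D)$ with $D\in\cC$ gives a homomorphism $F\to D$, hence a $C^*$-seminorm $q$ on $F$. The Hausdorff completion $F_q$ is a subalgebra of $D$, and the morphism takes values in $C(|K|,F_q)$. These seminorms form a directed set, and we put $K\otimes A=\lim_qF_q$. The image of $F$ is dense, and every morphism from $K\otimes A$ to an object of $\cC$ factors through some $F_q$. Hence $\Hom(K\otimes A,B)\cong\Hom(A,C(|K|,B))$ for $B\in\cC$, and then for all $B$ by taking limits. Colimits are constructed in the same way from the colimit of the underlying $*$-algebras, using the seminorms that come from cocones with vertex in $\cC$.
\end{proof}

\subsection{The model structure on projective systems}

A \emph{weak fibration category} is a category with finite limits and two subcategories $\cW$, $\cF$ containing the isomorphisms, such that $\cW$ has the two out of three property, $\cF$ and $\cF\cap\cW$ are stable under pullback, and each map is a map in $\cW$ followed by a map in $\cF$. It is \emph{simplicial} if it is cotensored over finite simplicial sets, with a cotensor that preserves finite limits in each variable and satisfies Quillen's axiom SM7.

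Write $Lw^{\cong}(\cW)$ for the maps of pro-objects that are isomorphic to levelwise $\cW$-maps. Write $R(Sp^{\cong}(\cF))$ for the retracts of natural transformations $X\to Y$, indexed by cofinite directed sets, for which all the maps $X_t\to Y_t\times_{\lim_{s<t}Y_s}\lim_{s<t}X_s$ lie in $\cF$.

\begin{thm}[Barnea \cite{Bar}; see {\cite[Theorem 2.15]{BJM}}]\label{t:Barnea}
Let $(\mathcal A,\cW,\cF)$ be a small simplicial weak fibration category with finite colimits. Assume that all objects are fibrant, that simplicial homotopy equivalences lie in $\cW$, and that maps in $\cF\cap\cW$ have sections. Then $\Pro(\mathcal A)$, with the levelwise cotensor, is a proper simplicial cocombinatorial model category with weak equivalences $Lw^{\cong}(\cW)$ and fibrations $R(Sp^{\cong}(\cF))$. All its objects are cofibrant. The sets $\cF$ and $\cF\cap\cW$ generate the fibrations and the acyclic fibrations.
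\end{thm}

\begin{defn}
A morphism $\pi:E\to B$ of $C^*$-algebras is a \emph{Schochet fibration} if
$$(\ev_0,\pi_*):C(I,E)\to E\times_BC(I,B)$$
has a section in $\Cgen$. We call such a section a \emph{lifting function}. We write $\cF$ for the Schochet fibrations and $\cW$ for the homotopy equivalences in $\cC$.
\end{defn}

Schochet fibrations are surjective: apply a lifting function to $(0,t\mapsto tb)$ and evaluate at $1$. The next proof follows \cite[Section 3]{BJM}. For $\kappa=\aleph_0$ and trivial $G$ it gives the model structure of that paper.

\begin{prop}\label{p:kappa}
Theorem \ref{t:Barnea} applies to $(\Cgen_\kappa,\cW,\cF)$ with the cotensor $C(|K|,-)$.
\end{prop}

\begin{proof}
The category $\Cgen_\kappa$ is closed under finite limits and finite colimits in $\Cgen$. The simplicial set $\Map(D,A)$ is the singular complex of $\Hom(D,A)$ with the point-norm topology, so it is a Kan complex. The functors $\Map(D,-)$ preserve finite limits and cotensors.

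A map $\pi$ lies in $\cW$ if and only if $\Map(D,\pi)$ is a weak equivalence for all $D\in\Cgen_\kappa$, by the Yoneda lemma in the homotopy category. It lies in $\cF$ if and only if all $\Map(D,\pi)$ are Kan fibrations. Indeed, a horn filling problem amounts to a morphism $D\to C(I^{n-1},E\times_BC(I,B))$, and a lifting function solves it. Conversely, lifting the tautological path for $D=E\times_BC(I,B)$ gives a lifting function.

The closure properties, the axiom SM7 and the fibrancy of all objects now follow from the same facts for Kan complexes. So does the factorization of $A\to B$ through $A\times_BC(I,B)$. If $\pi:E\to B$ lies in $\cF\cap\cW$, then $\Map(B,\pi)$ is surjective on vertices, so $\pi$ has a section.
\end{proof}

\section{Model structure on the category of pro-$C^*$-algebras}\label{s:pro}

In this section we first show that the factorizations in $\Pro(\Cgen_\kappa)$ do not lead out of the topological objects, and that the model structures for different $\kappa$ are compatible. The first main theorem follows from these two facts.

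\subsection{Fibrations over a pro-$C^*$-algebra}

\begin{lem}\label{l:onto}
Let $\{B_i\}$ be an inverse system in $\TPro(\cC)$ over a directed set, with limit $B$. If all the projections $B\to B_i$ are surjective, then $\cL B\to\lim_i\cL B_i$ is an isomorphism in $\Pro(\cC)$.
\end{lem}

\begin{proof}
We must show that $\colim_i\Hom(B_i,D)\to\Hom(B,D)$ is bijective for $D\in\cC$. It is injective because the projections are surjective. A continuous $\psi:B\to D$ satisfies $\|\psi(b)\|\le c\,q(b_i)$ for some $c$, some $i$ and some continuous $C^*$-seminorm $q$ on $B_i$. Since $B\to B_i$ is surjective, $\psi$ descends to a continuous morphism on $B_i$.
\end{proof}

\begin{prop}\label{p:fibtop}
If $X\to Y$ is a fibration in $\Pro(\Cgen_\kappa)$ and $Y$ is topological, then $X$ is topological. In particular, all fibrant objects are topological.
\end{prop}

\begin{proof}
By the dual of the small object argument, $X$ is a retract of the last term of a transfinite tower $\{X_\alpha\}_{\alpha\le\lambda}$ of the following kind: $X_0=Y$, each $X_{\alpha+1}\to X_\alpha$ is a pullback of a map in $\cF$, and $X_\beta=\lim_{\alpha<\beta}X_\alpha$ at limit ordinals. Let $B_\alpha\in\TPro(\Cgen_\kappa)$ be the image of $X_\alpha$ under the right adjoint in \eqref{e:adj}. We show by induction that $X_\beta$ is topological and that $B_\beta\to B_\alpha$ is surjective for all $\alpha\le\beta$.

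Let $X_{\alpha+1}=\cL B_\alpha\times_DE$ with $E\to D$ in $\cF$. This is the system $\{(B_\alpha)_q\times_DE\}_q$, where $q$ runs over the seminorms for which $B_\alpha\to D$ factors through $(B_\alpha)_q$. Its limit $B_{\alpha+1}=B_\alpha\times_DE$ maps onto every term. So $X_{\alpha+1}$ is topological by Lemma \ref{l:onto}. The map $B_{\alpha+1}\to B_\alpha$ is surjective because $E\to D$ is.

Let $\beta$ be a limit ordinal. Right adjoints preserve limits, so the tower $\{B_\alpha\}_{\alpha\le\beta}$ is continuous at limit ordinals. Its successor maps are surjective. An element of $B_\alpha$ can therefore be lifted to $B_\beta$ by transfinite recursion. Lemma \ref{l:onto} now gives $\cL B_\beta\cong\lim_{\alpha<\beta}\cL B_\alpha\cong X_\beta$.
\end{proof}

\begin{prop}\label{p:change}
Let $\kappa\le\lambda$. A map in $\Pro(\Cgen_\kappa)$ is a weak equivalence, a fibration or a cofibration if and only if it is one in $\Pro(\Cgen_\lambda)$.
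\end{prop}

\begin{proof}
The inclusion is fully faithful. It preserves weak equivalences and fibrations by their descriptions in Theorem \ref{t:Barnea}. To see that it preserves cofibrations, consider a square from a cofibration of $\Pro(\Cgen_\kappa)$ to an acyclic Schochet fibration $\pi:E\to B$ in $\Cgen_\lambda$. The square factors through a restriction $E_0\to B_0$ of $\pi$ to subalgebras in $\Cgen_\kappa$.

Fix a lifting function for $\pi$, a homotopy inverse $B\to E$, and the two homotopies $E\to C(I,E)$ and $B\to C(I,B)$. Choose increasing restrictions $E_n\to B_n$ in $\Cgen_\kappa$ such that these four morphisms send the algebras formed from $E_n,B_n$ into those formed from $E_{n+1},B_{n+1}$. Let $E'$ and $B'$ be the closures of the unions. As a Banach space, $E'\times_{B'}C(I,B')$ is isomorphic to $E'\oplus C_0((0,1],B')$ by $(e,g)\mapsto(e,g-\pi(e))$. So the algebras $E_n\times_{B_n}C(I,B_n)$ have dense union in it. Hence all four morphisms restrict, and $E'\to B'$ is an acyclic Schochet fibration in $\Cgen_\kappa$. The square factors through it and so has a lift.

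The inclusion thus preserves cofibrations, fibrations and their acyclic versions. Each of these four classes is characterized by a lifting property against another one, so the inclusion also reflects them. Finally, let $f$ become a weak equivalence, and factor it in $\Pro(\Cgen_\kappa)$ as an acyclic cofibration followed by a fibration. The fibration becomes acyclic, so it was acyclic, and $f$ is a weak equivalence.
\end{proof}

\subsection{The model structure on $\TPro(\cC)$}

\begin{thm}\label{t:main}
Let $\cC$ be $\Cgen$ or $\Cgen_\kappa$. The category $\TPro(\cC)$ has a proper simplicial model structure in which:
\begin{enumerate}
\item A map $A\to B$ is a weak equivalence if and only if $\Map(B,D)\to\Map(A,D)$ is a weak equivalence for all $D\in\cC$.
\item A map $f$ is a fibration if and only if $\cL f\in R(Sp^{\cong}(\cF))$.
\item The cofibrations (resp.\ acyclic cofibrations) are the maps with the left lifting property against $\cF\cap\cW$ (resp.\ $\cF$).
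\end{enumerate}
All objects are cofibrant, the objects of $\cC$ are fibrant, and $\Ho\cC\to\Ho\TPro(\cC)$ is fully faithful.

For $\cC=\Cgen_\kappa$, the functor $\cL$ preserves and reflects all three classes of maps, the factorizations are functorial, and \eqref{e:adj} is a Quillen equivalence.
\end{thm}

\begin{proof}
First let $\cC=\Cgen_\kappa$. Declare $f$ to be a weak equivalence, fibration or cofibration if $\cL f$ is one. Limits and colimits exist by Lemma \ref{l:bicomplete}. The two out of three, retract and lifting axioms are inherited, since $\cL$ is fully faithful. In either functorial factorization of $\cL f$, the middle object has a fibration to a topological object. It is topological by Proposition \ref{p:fibtop}. So we have a model structure with functorial factorizations, and (2) and (3) hold.

All objects are cofibrant, so the structure is left proper. By Proposition \ref{p:fibtop}, a pullback in $\Pro(\cC)$ of topological objects along a fibration is topological. It is therefore also the pullback in $\TPro(\cC)$, and right properness is inherited. By adjunction $\Map(A,B)\cong\Map(\cL A,\cL B)$. So the axiom SM7, in its form for mapping spaces, is inherited too, and the structure is simplicial by Lemma \ref{l:bicomplete}. Objects $A,D$ of $\cC$ are cofibrant and fibrant, so the maps from $A$ to $D$ in the homotopy category form the set $\pi_0\Map(A,D)$ of homotopy classes.

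If $X\in\Pro(\cC)$ is fibrant, then $\cL\lim X\cong X$. Hence $A\to\lim X$ is a weak equivalence if and only if its adjoint $\cL A\to X$ is. So \eqref{e:adj} is a Quillen equivalence.

Weak equivalences satisfy the condition in (1), because all objects are cofibrant and $D$ is fibrant. Conversely, let $f$ satisfy the condition, and factor it as a cofibration $i:A\to A'$ followed by an acyclic fibration. Then $\Map(i,D)$ is an acyclic Kan fibration for all $D\in\cC$. For $E\to D$ in $\cF$, the Kan fibration
$$\Map(A',E)\to\Map(A,E)\times_{\Map(A,D)}\Map(A',D)$$
is then a weak equivalence by two out of three, so it is surjective on vertices. By (3), $i$ is acyclic, and $f$ is a weak equivalence.

Now let $\cC=\Cgen$. Every finite diagram in $\TPro(\Cgen)$ lies in some $\TPro(\Cgen_\kappa)$. Declare a map to be a weak equivalence, fibration or cofibration if it is one there. By Proposition \ref{p:change} this does not depend on $\kappa$. Limits, colimits, tensors and cotensors exist by Lemma \ref{l:bicomplete}. Pullbacks and mapping spaces do not depend on $\kappa$. So each instance of the remaining model category axioms, of SM7 and of right properness can be checked in a single $\TPro(\Cgen_\kappa)$. All objects are again cofibrant, which gives left properness. The other assertions follow by letting $\kappa$ range over all large cardinals.
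\end{proof}

\subsection{Cocombinatoriality}

For the rest of this section $G$ is trivial. By Theorem \ref{t:main}(3), the model category $\TPro(\Csep)$ is cocombinatorial if and only if $\TPro(\Csep)^\op$ is locally presentable.

Recall that an uncountable regular cardinal $\mu$ is \emph{strongly compact} if every $\mu$-complete filter extends to a $\mu$-complete ultrafilter. Such a cardinal exceeds $2^{\aleph_0}$. We also use Mazur's theorem \cite{Maz}: if no cardinal $\le\mu$ is weakly inaccessible, then every sequentially continuous function $\{0,1\}^\mu\to\CC$ is continuous.

\begin{prop}\label{p:cocomb}\
\begin{enumerate}
\item If there is a strongly compact cardinal, then $\TPro(\Csep)$ is cocombinatorial.
\item If there is no weakly inaccessible cardinal, then $\TPro(\Csep)^\op$ is not locally presentable. In that case no model structure on $\TPro(\Csep)$ is cocombinatorial.
\end{enumerate}
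\end{prop}

\begin{proof}
(1) Let $\mu$ be strongly compact. The category $\TPro(\Csep)^\op$ is reflective in the locally finitely presentable category $\Pro(\Csep)^\op$. By \cite[Theorem 1.39]{AR} it is locally presentable if it is closed under $\mu$-directed colimits. So let $\{B_i\}$ be a $\mu$-directed inverse system in $\TPro(\Csep)$ with limit $B$. We must show that $\colim_i\Hom(B_i,D)\to\Hom(B,D)$ is bijective for separable $D$.

We claim that for each $\varphi:B_i\to D$ the images of $B_j$ and of $B$ in $D$ agree for large $j$. The images of the $B_j$ decrease, and $|D|<\mu$, so they are eventually constant. Let $d$ lie in the eventual image, and choose preimages $b_j\in B_j$ for all large $j$. Choose a $\mu$-complete ultrafilter on the index set that contains the final segments. Each $C^*$-algebra $(B_k)_q$ has fewer than $\mu$ elements, so the image of $b_j$ in it is constant on a member of the ultrafilter. These constants are compatible. They define an element of $B=\lim_k\lim_q(B_k)_q$ that maps to $d$. This proves the claim.

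Injectivity follows by applying the claim to maps $(\varphi,\varphi'):B_i\to D\oplus D$. For surjectivity, a morphism $B\to D$ factors continuously through the image of $B$ in some $(B_i)_q$, and by the claim this is also the image of some $B_j$.

(2) Let $\mu$ be any uncountable regular cardinal. Put $B_0=\lim_KC(K)$, where $K$ runs over the compact metrizable subsets of $\{0,1\}^\mu$. Its elements are sequentially continuous functions on $\{0,1\}^\mu$. By Mazur's theorem they are continuous, so each depends on countably many coordinates. For $\alpha<\mu$ let $B_\alpha\subseteq B_0$ be the closed subalgebra of functions that factor through the projection to $\{0,1\}^{\mu\setminus\alpha}$. Then $\lim_\alpha B_\alpha=\bigcap_\alpha B_\alpha$ consists of the constants. The evaluations at the two constant sequences agree on this limit but differ on every $B_\alpha$. So $\CC$ is not $\mu$-presentable in $\TPro(\Csep)^\op$, for any $\mu$.
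\end{proof}

\subsection{The need for objects other than $C^*$-algebras}

\begin{thm}\label{t:nogo}
Let $\cD$ be a full subcategory of $\Cgen$ containing $\Csep$. No model structure on $\cD$ satisfies requirement (i).
\end{thm}

\begin{proof}
Suppose that one does, and let $\gamma:\cD\to\Ho\cD$ be the localization.

We first show that $\CC$ is fibrant. Let $j:\CC\to F$ be a weak equivalence with $F$ fibrant. Let $\iota:E\hookrightarrow F$ be a separable subalgebra containing $j(\CC)$. By fullness, $\gamma(j)^{-1}\gamma(\iota)=\gamma(\chi_E)$ for some morphism $\chi_E:E\to\CC$. By faithfulness, $\chi_Ej$ is homotopic to $\id_\CC$, and hence equal to it. Take the pointwise limit of the $\chi_E$ along an ultrafilter on the directed set of such $E$ that contains the final segments. This is a morphism $\chi:F\to\CC$ with $\chi j=\id_\CC$. So $\CC$ is a retract of $F$ and is fibrant.

Now let $X$ be a compact metric space. Choose a cofibrant replacement $r:Q\to C(X)$ and a cylinder object $Z$ for $Q$. Since $\CC$ is fibrant, two morphisms $Q\to\CC$ agree in $\Ho\cD$ if and only if the pair lies in the image of
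$$\Hom(Z,\CC)\to\Hom(Q,\CC)\times\Hom(Q,\CC).$$
This is a continuous map of compact Hausdorff spaces for the topology of pointwise convergence, so its image is closed. The map $x\mapsto\ev_x\circ r$ is continuous. Hence $\{(x,y)\mid\gamma(\ev_x)=\gamma(\ev_y)\}$ is closed in $X\times X$. By (i) this is the set of pairs that can be joined by a path. So all path components of $X$ are closed, which is false for the closed topologist's sine curve.
\end{proof}

\section{Model structures on $\Cgen$ for bivariant homology theories}\label{s:KK}

In this section $G$ is again arbitrary. We define the weak equivalences, study cell attachments, and then verify the hypotheses of Theorem \ref{t:Smith}.

\subsection{The weak equivalences}

Let $\cT$ be the Toeplitz algebra, with generating isometry $v$ and trivial action. Put $e_0=1-vv^*$, and let $\cT_0$ be the kernel of the character $v\mapsto1$. There is an extension
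$$0\to\cpt\to\cT_0\to S\CC\to0$$
with a cpc section given by Toeplitz operators.

Let $\KK^G$ be Kasparov's category of separable algebras \cite{Kas}. It is triangulated by the mapping cone sequences $SY\to\cone(f)\to X\to Y$, we have $S^2\cong\id$, and countable $c_0$-direct sums are coproducts \cite[Section 2]{MN}. We use the following further facts about separable algebras.
\begin{enumerate}[(K1)]
\item If $\pi:E\to B$ has a cpc section, then $\ker\pi\to\cone(\pi)$ is invertible in $\KK^G$ \cite[Section 2]{MN}.
\item If $p\in M(B)$ is an invariant projection and $pBp$ is full in $B$, then $pBp\to B$ is invertible in $\KK^G$. This is Morita invariance.
\item $A\otimes\cT_0\cong0$ in $\KK^G$, because $\cT_0\cong0$ in $\KK$ \cite{Cu1}.
\item A homotopy invariant, stable and split exact functor from $\Csep$ to an additive category factors through $\KK^G$ \cite{Tho,Mey}. Stability holds in particular if the functor inverts all morphisms that are invertible in $\KK^G$.
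\item Each morphism of $\KK^G$ has the form $u\circ[f]\circ u'$, where $f$ is a $*$-homomorphism and $u,u'$ are composites of invertible classes of $*$-homomorphisms and their inverses. This follows from the description of $\KK^G$ by homomorphisms in \cite{Mey}.
\end{enumerate}

Fix a \emph{localizing subcategory} $\cN\subseteq\KK^G$, that is, a triangulated subcategory closed under countable direct sums. Let $\tH=\KK^G/\cN$ be the Verdier quotient. A morphism of $\KK^G$ vanishes in $\tH$ if and only if it factors through an object of $\cN$.

\begin{defn}
For separable $A$ and arbitrary $B$ put
$$\tH(A,B)=\colim_{B'\subseteq B\text{ separable}}\tH(A,B').$$
A morphism $f$ in $\Cgen$ is an \emph{$\tH$-equivalence} if $\tH(A,f)$ is bijective for all separable $A$. An algebra $B$ is \emph{acyclic} if $\tH(A,B)=0$ for all separable $A$. A surjection $E\to B$, or the extension it defines, is \emph{locally semisplit} if every morphism from a separable algebra to $B$ has a cpc lift to $E$.
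\end{defn}

The $\tH$-equivalences have the two out of three property and are closed under retracts and under homotopy. An algebra is acyclic if and only if each separable subalgebra $D$ lies in a separable subalgebra $D'$ such that $D\to D'$ vanishes in $\tH$.

\begin{lem}\label{l:basic}\
\begin{enumerate}
\item A morphism is an $\tH$-equivalence if and only if its mapping cone is acyclic.
\item If two components of a morphism of locally semisplit extensions are $\tH$-equivalences, so is the third.
\item If $p\in M(B)$ is an invariant projection and $pBp$ is full, then $pBp\to B$ is an $\tH$-equivalence.
\item Suspensions and countable direct sums of $\tH$-equivalences are $\tH$-equivalences.
\item There is a natural zigzag of $\tH$-equivalences between $B$ and $S^2B$.
\end{enumerate}
\end{lem}

\begin{proof}
The subalgebras $SB'$ with $B'$ separable are cofinal among the separable subalgebras of $SB$. So $\tH(A,SB)\cong\tH(SA,B)$ naturally, and $S$ preserves and reflects $\tH$-equivalences.

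(1) As $f':X'\to Y'$ runs over the restrictions of $f:X\to Y$ to separable subalgebras, the algebras $X'$, $Y'$ and $\cone(f')$ are cofinal in $X$, $Y$ and $\cone(f)$. The colimit of their Puppe sequences is a natural long exact sequence for $f$.

(2) Let $\pi:E\to B$ be locally semisplit with kernel $J$. Given a separable $E_0\subseteq E$, choose a cpc lift $s$ of $B'=\pi(E_0)$, and let $E'$ be generated by $E_0$ and $s(B')$. Then $E'\to B'$ is a surjection of separable algebras with a cpc section. The algebras $E'\cap J$, $E'$ and $B'$ obtained in this way are cofinal. By (K1), $J\to\cone(\pi)$ is an $\tH$-equivalence. So the extension has a natural long exact sequence, and the five lemma applies.

(3) Given a separable $D_0\subseteq B$, choose increasing separable subalgebras with $pD_n\subseteq D_{n+1}$ and $D_n\subseteq\overline{\operatorname{span}}\,D_{n+1}pD_{n+1}$. Then $p$ multiplies $D=\overline{\bigcup D_n}$, and $pDp$ is full in $D$. Such $D$ and $pDp$ are cofinal in $B$ and $pBp$. Apply (K2).

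(4) Mapping cones commute with direct sums. So by (1) it suffices to show that $\bigoplus B_n$ is acyclic if all $B_n$ are. A separable subalgebra lies in $\bigoplus D_n$ for separable $D_n\subseteq B_n$. Choose separable $D_n'\supseteq D_n$ such that $D_n\to D_n'$ factors in $\KK^G$ through some $N_n\in\cN$. Then $\bigoplus D_n\to\bigoplus D_n'$ factors through $\bigoplus N_n\in\cN$.

(5) The zigzag is
$$B\to B\otimes\cpt\to\cone(B\otimes\cT_0\to SB)\leftarrow S^2B.$$
The first map is an $\tH$-equivalence by (3), and the second by the proof of (2). For the third, use the Puppe sequence and the fact that $B\otimes\cT_0$ is acyclic by (K3).
\end{proof}

The next lemma uses the mapping telescope in the same way as the treatment of admissible inductive systems in \cite[Section 2]{MN}.

\begin{lem}\label{l:chain}
Let $\lambda$ be a limit ordinal. Let $X$ and $Y$ be the closures of the unions of increasing chains of subalgebras $\{X_\alpha\}_{\alpha<\lambda}$ and $\{Y_\alpha\}_{\alpha<\lambda}$. Assume that all the inclusions $X_\alpha\to X$ and $Y_\alpha\to Y$ have cpc left inverses. If $f:X\to Y$ restricts to $\tH$-equivalences $X_\alpha\to Y_\alpha$ for all $\alpha$, then $f$ is an $\tH$-equivalence.
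\end{lem}

\begin{proof}
If $\lambda$ has uncountable cofinality, every separable subalgebra of $X$ or $Y$ lies in a member of the chain, and the claim is clear. Otherwise pass to a cofinal sequence $X_1\subseteq X_2\subseteq\cdots$, with cpc left inverses $r_n:X\to X_n$. Since the $r_n$ are contractive, $r_n(x)\to x$ for all $x\in X$. Put
$$M_X=\{g\in C([0,\infty],X)\mid g(0)=0,\ g([0,n])\subseteq X_n\text{ for all }n\}.$$
This algebra is contractible, by the homotopy $g\mapsto g(\min(\cdot,s))$ with $s\in[0,\infty]$. Evaluation at $\infty$ and at the positive integers gives extensions
$$0\to M_X'\to M_X\to X\to0,\qquad 0\to\bigoplus_nSX_n\to M_X'\to\bigoplus_nX_n\to0.$$
Both have cpc sections given by piecewise linear interpolation; for the first one interpolates the values $0,r_1(x),r_2(x),\dots$. The same holds for $Y$, and $f$ induces morphisms between these extensions. By parts (4) and (2) of Lemma \ref{l:basic}, $M_X'\to M_Y'$ is an $\tH$-equivalence. By part (2) again, so is $f$.
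\end{proof}

\subsection{Attaching cells along a corner}

We write $X*_AB$ for the pushout of $X\leftarrow A\to B$ in $\Cgen$. For $p=0$, the homotopy in the following proof is the one that Cuntz \cite{Cu2} used to compare $X*B$ with $X\oplus B$.

\begin{prop}\label{p:corner}
Let $p\in M(B)$ be an invariant projection, let $A=pBp$, and let $J$ be the ideal of $B$ generated by $A$. Assume that $B\to B/J$ has a cpc section. Let $f:A\to X$ be any morphism. Then:
\begin{enumerate}
\item The map $X\to X*_AB$ has a cpc left inverse.
\item For every $\tH$-equivalence $X\to Y$, the map $X*_AB\to Y*_AB$ is an $\tH$-equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Put $P=X*_AB$, with structure maps $j:X\to P$ and $k:B\to P$, and write $p^\perp=1-p$.

\emph{Step 1: $j$ is injective.} By Lemma \ref{l:lp} we may ignore the group action here. Represent $X$ faithfully on a Hilbert space $H$. The algebras $B$ and $M(B)$ act on the interior tensor product $H'=Bp\otimes_AH$. The subspace $pH'=A\otimes_AH$ is identified with $\overline{f(A)H}\subseteq H$. So the Hilbert space $H\oplus p^\perp H'$ contains both $H$ and $H'$. Extend the representations of $X$ and $B$ to it by zero. In both, an element $a\in A$ acts as $f(a)$ on $pH'$ and as zero on the orthogonal complement. We obtain a representation of $P$ that is faithful on $X$.

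\emph{Step 2: a quotient of $P$.} For $t\in[0,\pi/2]$ consider the invariant isometry
$$V_t(p)=\begin{pmatrix}p+\cos t\;p^\perp\\ \sin t\;p^\perp\end{pmatrix}\in M_{2,1}(M(B)).$$
Conjugation by $V_t(p)$ is a morphism $B\to M_2(B)$ that sends $a\in A$ to $\diag(a,0)$ for all $t$. So there is a homotopy $\theta_t:P\to M_2(P)$ with
$$\theta_t(jx)=\diag(jx,0),\qquad\theta_t(kb)=M_2(k)\bigl(V_t(p)\,b\,V_t(p)^*\bigr).$$
The map $\theta_0$ is the upper left corner embedding. Let $Q$ be the image of $\theta_{\pi/2}$, and factor $\theta_{\pi/2}$ as $P\xrightarrow{\theta}Q\xrightarrow{\iota}M_2(P)$. Thus
$$\theta(kb)=\begin{pmatrix}k(pbp)&k(pbp^\perp)\\ k(p^\perp bp)&k(p^\perp bp^\perp)\end{pmatrix}.$$
Let $e=\diag(1,0)$, a multiplier of $M_2(P)$. We have $e\,\theta(jx)=\theta(jx)$ and $e\,\theta(kb)=\theta(k(pb))$. So $e$ is an invariant projection in $M(Q)$.

We claim that $eQe=\theta j(X)$. Alternating words $w$ in $\theta j(X)$ and $\theta k(B)$ span a dense subspace of $Q$. In $ewe$ we may insert $e$ on both sides of each letter $\theta(kb)$, and $e\,\theta(kb)\,e=\theta j(f(pbp))$. This proves the claim. By Step 1, $\theta j:X\to eQe$ is an isomorphism. The map $y\mapsto(\theta j)^{-1}(e\,\theta(y)\,e)$ is a cpc left inverse of $j$, which proves (1).

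\emph{Step 3: $\theta$ is an $\tH$-equivalence.} The composite $\iota\theta$ is homotopic to $\theta_0$, so it is an $\tH$-equivalence by Lemma \ref{l:basic}(3). The composite $M_2(\theta)\iota:Q\to M_2(Q)$ is conjugation by $V_{\pi/2}(e)$, as one checks on the generators $\theta(jx)$ and $\theta(kb)$. Conjugation by $V_t(e)$ joins it to the corner embedding, so it is an $\tH$-equivalence too. Hence $\iota$ induces maps on the groups $\tH(D,-)$ that are both surjective and injective. So $\iota$ is an $\tH$-equivalence, and therefore so is $\theta$.

\emph{Step 4: an extension.} Let $\pi:P\to B/J$ be zero on $X$ and the quotient map on $B$. By the universal property of $P$, its kernel is the ideal generated by $j(X)$. We have $pB\subseteq J$, because $(pb)(pb)^*\in A$. Hence $M_2(\pi)\iota\theta=\diag(0,\pi)$, and $\pi$ factors through $\theta$. This gives an extension
$$0\to J_X\to Q\to B/J\to0,$$
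where $J_X=\theta(\ker\pi)$ is the ideal of $Q$ generated by $eQe$. If $s$ is a cpc section of $B\to B/J$, then $\theta ks$ is a cpc section of this extension. The map $\theta j:X\to J_X$ is the inclusion of a full corner, so it is an $\tH$-equivalence.

The map $\theta$, the extension and the map $X\to J_X$ are natural for morphisms $X\to Y$ under $A$. If $X\to Y$ is an $\tH$-equivalence, then so is $J_X\to J_Y$. By Lemma \ref{l:basic}(2), so is the map between the middle terms of the two extensions. Now Step 3 gives (2).
\end{proof}

\begin{defn}
Let $\cI$ be the set of morphisms
$$0\to A\qquad\text{and}\qquad A\to A\otimes\cT_0,\quad a\mapsto a\otimes e_0,$$
where $A$ runs over representatives of the isomorphism classes of separable algebras.
\end{defn}

Proposition \ref{p:corner} applies to both kinds of map. For the first, $p=0$ and $J=0$. For the second, $p=1\otimes e_0$ and $J=A\otimes\cpt$. The notation $\cI^\perp$ and $\cof(\cI)$ is recalled in the appendix.

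\begin{prop}\label{p:flat}
Let $X\to Z$ lie in $\cof(\cI)$. Then it has a cpc left inverse, and for every $\tH$-equivalence $X\to Y$ the map $Z\to Y*_XZ$ is an $\tH$-equivalence.
\end{prop}

\begin{proof}
Both properties pass to retracts under $X$. So we may assume that $Z=X_\lambda$ for a continuous chain $\{X_\alpha\}_{\alpha\le\lambda}$ with $X_0=X$, in which each $X_\alpha\to X_{\alpha+1}$ is a pushout of one map in $\cI$.

Fix $\alpha$. We define cpc maps $X_\beta\to X_\alpha$ for $\beta\ge\alpha$, each extending the previous ones, starting from the identity. At a successor step we compose with the left inverse from Proposition \ref{p:corner}(1). At a limit step we extend by continuity. So every $X_\alpha\to X_\beta$ has a cpc left inverse.

The same holds for the chain $Y_\alpha=Y*_XX_\alpha$, which is built from the same cells. By induction $X_\alpha\to Y_\alpha$ is an $\tH$-equivalence for all $\alpha$: use Proposition \ref{p:corner}(2) at successor steps and Lemma \ref{l:chain} at limit steps.
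\end{proof}

\subsection{The model structure on $\Cgen$}

\begin{thm}\label{t:KK}
Let $\cN\subseteq\KK^G$ be a localizing subcategory and $\tH=\KK^G/\cN$. The category $\Cgen$ of all $G$-$C^*$-algebras has a combinatorial model structure whose weak equivalences are the $\tH$-equivalences and whose cofibrations are generated by $\cI$. It has the following further properties:
\begin{enumerate}
\item Separable algebras are cofibrant, cofibrations have cpc left inverses, and fibrations are locally semisplit surjections.
\item It is proper and stable.
\item For separable $A$ and arbitrary $B$ there is a natural isomorphism
$$\Hom_{\Ho\Cgen}(A,B)\cong\tH(A,B),$$
where $\Ho\Cgen$ now denotes the homotopy category of this model structure. The separable algebras span a full subcategory equivalent to $\tH$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathbf W$ be the class of $\tH$-equivalences. The category $\Cgen$ is locally presentable by Lemma \ref{l:lp}. We check conditions (a)--(c) of Theorem \ref{t:Smith}.

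(a) Let $\pi:E\to B$ lie in $\cI^\perp$, with kernel $J$. Every morphism from a separable algebra to $B$ lifts to $E$, so $\pi$ is a locally semisplit surjection. Let $A\subseteq J$ be separable. The inclusion $A\to E$ and the zero map $A\otimes\cT_0\to B$ form a lifting problem. Its solution factors $A\to J$ through $A\otimes\cT_0$. By (K3), $J$ is acyclic. By Lemma \ref{l:basic}(2), $\pi\in\mathbf W$.

(b) We deduce closure under pushouts from Proposition \ref{p:flat} by the argument of \cite[Section A.2.6]{HTT}. Let $X\to Z$ lie in $\cof(\cI)\cap\mathbf W$. Factor a given map $X\to Y$ as $X\to Y'\to Y$, with the first map in $\cof(\cI)$ and the second in $\cI^\perp\subseteq\mathbf W$. The map $Y'\to Y'*_XZ$ lies in $\cof(\cI)$. It also lies in $\mathbf W$, by Proposition \ref{p:flat} applied to $X\to Y'$. Applying that proposition to $Y'\to Y'*_XZ$ shows that $Y'*_XZ\to Y*_XZ$ lies in $\mathbf W$. By two out of three, so does $Y\to Y*_XZ$.

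Next let $\{X_\alpha\}$ be a continuous chain whose successor maps lie in $\cof(\cI)\cap\mathbf W$. All the maps $X_\alpha\to X_\beta$ lie in $\cof(\cI)$, so they have cpc left inverses. By induction $X_0\to X_\beta$ lies in $\mathbf W$. At limit steps, apply Lemma \ref{l:chain} with the constant chain $X_0$ as source.

(c) Let $w\in\mathbf W$. Call a restriction of $w$ to subalgebras \emph{small} if its domain and codomain have cardinality at most $2^{\aleph_0}$. Morphisms between algebras of this size form a set up to isomorphism. A square from a map in $\cI$ to $w$ factors through a small restriction $w_0$, so it suffices to enlarge $w_0$ to a small restriction in $\mathbf W$.

If $w_\alpha$ is small, then $\cone(w_\alpha)\subseteq\cone(w)$ has at most $2^{\aleph_0}$ separable subalgebras $D$. Since $\cone(w)$ is acyclic, each lies in a separable $D'\subseteq\cone(w)$ such that $D\to D'$ vanishes in $\tH$. Choose a small restriction $w_{\alpha+1}$ extending $w_\alpha$ whose cone contains all these $D'$. At limit steps take closures of unions. Then $w_{\omega_1}$ is small, and each separable subalgebra of its cone lies in some earlier cone. So its cone is acyclic, and $w_{\omega_1}\in\mathbf W$.

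The model structure therefore exists. We turn to its properties.

(1) The first two assertions follow from the definition of $\cI$ and Proposition \ref{p:flat}. For separable $A$, let $\sigma:A\to U(A)$ be the universal cpc map to a $C^*$-algebra. The algebra $U(A)$ is generated by $\sigma(A)$, so it is separable and the induced action of $G$ is continuous. The cpc maps $t\sigma$, $t\in I$, induce a homotopy from $0$ to $\id_{U(A)}$. So $0\to U(A)$ is an acyclic cofibration. Now let $E\to B$ be a fibration. A morphism $A\to B$ extends over $U(A)$, the extension lifts to $E$, and composing with $\sigma$ gives a cpc lift.

(2) Left properness is Proposition \ref{p:flat}. A pullback of a fibration is a fibration with the same kernel. So right properness follows from (1) and Lemma \ref{l:basic}(2).

Let $0\to J\to E\to B\to0$ be locally semisplit. Factor $E\to B$ functorially as a weak equivalence followed by a fibration, and let $J'$ be the kernel of the fibration. By right properness $J'$ is the homotopy fiber of $E\to B$. By Lemma \ref{l:basic}(2), the natural map $J\to J'$ is a weak equivalence. So locally semisplit extensions are homotopy fiber sequences, naturally in the extension.

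Apply this to $0\to SB\to C_0((0,1],B)\to B\to0$, whose middle term is contractible. It follows that $S$ induces the loop functor on $\Ho\Cgen$. By Lemma \ref{l:basic}(5) this functor is an equivalence, so the model category is stable.

(3) By (2), the category $\Ho\Cgen$ is triangulated \cite[Chapter 7]{Hov}, and the localization $\gamma:\Cgen\to\Ho\Cgen$ takes split extensions to split exact triangles. It inverts all morphisms of $\Csep$ that are invertible in $\KK^G$, so it is also homotopy invariant and stable there. By (K4) it induces a functor $\KK^G\to\Ho\Cgen$. If a morphism $u[f]u'$ as in (K5) is invertible in $\tH$, then $f\in\mathbf W$, so the morphism becomes invertible in $\Ho\Cgen$. We obtain a functor $\tH\to\Ho\Cgen$.

Fix a separable $A$. Passing to the colimit over separable subalgebras gives maps
$$\Phi_B:\tH(A,B)\to\Hom_{\Ho\Cgen}(A,B),$$
natural for $*$-homomorphisms. The functor $\tH(A,-)$ inverts $\mathbf W$, so it is defined on $\Ho\Cgen$, and $\Phi$ is natural there. Define $\Psi_B(g)=g_*(\id_A)\in\tH(A,B)$ for $g:A\to B$ in $\Ho\Cgen$. Naturality gives $\Phi\Psi=\id$.

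The transformation $\Psi\Phi$ fixes $\id_A$ and is natural for $*$-homomorphisms. By (K5), every morphism of $\tH$ is a composite of classes of $*$-homomorphisms and inverses of such classes. So $\Psi\Phi$ is natural on $\tH$, and by the Yoneda lemma it is the identity for separable $B$. It is then the identity for all $B$, since each element of $\tH(A,B)$ comes from a separable subalgebra.
\end{proof}

\subsection{Examples}\label{ss:examples}

The cofibrations in Theorem \ref{t:KK} do not depend on $\cN$. So all these model structures are left Bousfield localizations of the first one below.
\begin{enumerate}
\item For $\cN=0$ we obtain a model structure for $\KK^G$.
\item Let $G$ be trivial, and let $\cN$ be the kernel of $\KK\to\E$. It is localizing, because countable direct sums are coproducts in $\E$ \cite[Proposition 7.1]{GHT}. For every surjection $\pi$ of separable algebras, $\ker\pi\to\cone(\pi)$ is invertible in $\E$ and hence in $\KK/\cN$. So $\Csep\to\KK/\cN$ is half exact. Since $\E$ is the universal half exact, stable and homotopy invariant functor \cite{Hig}, we have $\KK/\cN\simeq\E$. We obtain a model structure for $\E$-theory.
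\item Let $G$ be trivial, and let $\cN$ consist of the algebras with $\K_*=0$. Then $\tH(\CC,B)=\K_0(B)$, so acyclic algebras have vanishing $\K$-theory. Conversely, let $\K_*(B)=0$. Separable algebras have countable $\K$-groups, so any separable subalgebra starts an increasing sequence of separable subalgebras whose inclusions vanish on $\K_*$. The closure of the union lies in $\cN$, so $B$ is acyclic. We obtain a model structure on $\Cgen$ whose weak equivalences are exactly the $\K$-theory isomorphisms.
\end{enumerate}

\section{Comparison with the $\infty$-categories of Bunke and D\"unzinger}\label{s:compare}

For trivial $G$, Bunke and D\"unzinger \cite{BD} prove that the canonical functors from $\Cgen$ to $\Ind_{\aleph_1}(\KK_{\mathrm{sep}})$ and to $\Ind_{\aleph_1}(\E_{\mathrm{sep}})$ are Dwyer--Kan localizations. Here $\KK_{\mathrm{sep}}$ and $\E_{\mathrm{sep}}$ are the stable $\infty$-categories of separable algebras. The morphisms that these functors invert are the weak equivalences of the first two examples in Subsection \ref{ss:examples}. So our model categories present their $\infty$-categories. They also show that countable products are represented by $C^*$-algebraic products of stable algebras. The model structure gives such a description for families of any size, with fibrant replacement in place of stabilization, and for all $G$ and $\cN$.

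\begin{cor}
Let $B\to RB$ be a functorial fibrant replacement in the model category of Theorem \ref{t:KK}, and let $\mathbf W$ be its class of weak equivalences.
\begin{enumerate}
\item For separable $A$, every element of $\tH(A,B)\cong\tH(A,RB)$ is the class of a $*$-homomorphism $A\to RB$.
\item For separable $A$ and any family $\{B_i\}$ we have $\tH(A,\prod_iRB_i)\cong\prod_i\tH(A,B_i)$, where the first product is taken in $\Cgen$.
\item Every functor from a small category to the $\infty$-category $\Cgen[\mathbf W^{-1}]$ is equivalent to a strictly commuting diagram of $C^*$-algebras.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem \ref{t:KK}(3), since $A$ is cofibrant and $RB$ is fibrant. For (2), use in addition that a product of fibrant objects is a product in the homotopy category. Part (3) holds in every combinatorial model category \cite[Proposition 1.3.4.25]{HA}.
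\end{proof}

\begin{rem}
The bivariant categories of \cite{BJM} extend Kasparov's category to projective systems, while those of Theorem \ref{t:KK} extend it to nonseparable algebras. We do not claim that the two extensions agree beyond separable algebras.
\end{rem}

\appendix

\section{Combinatorial model categories}

A model category is \emph{combinatorial} if it is locally presentable and cofibrantly generated. Let $\cI$ be a set of maps in a locally presentable category. We write $\cI^\perp$ for the maps with the right lifting property against $\cI$, and $\cof(\cI)$ for the maps with the left lifting property against $\cI^\perp$. By the small object argument \cite[Section 2.1]{Hov}, every map factors as a map in $\cof(\cI)$ followed by a map in $\cI^\perp$. Moreover, each map $X\to Z$ in $\cof(\cI)$ is a retract under $X$ of a transfinite composite of pushouts of maps in $\cI$.

\begin{thm}[J. Smith; see {\cite[Theorem 1.7]{Bek}}]\label{t:Smith}
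Let $\cI$ be a set of maps in a locally presentable category. Let $\mathbf W$ be a subcategory that is closed under retracts and has the two out of three property. Assume:
\begin{enumerate}[(a)]
\item $\cI^\perp\subseteq\mathbf W$.
\item $\cof(\cI)\cap\mathbf W$ is closed under pushouts and transfinite composition.
\item For each $i\in\cI$ there is a set $\mathbf W_i\subseteq\mathbf W$ such that every commutative square from $i$ to a map in $\mathbf W$ factors through a map in $\mathbf W_i$.
\end{enumerate}
Then there is a combinatorial model structure with cofibrations $\cof(\cI)$ and weak equivalences $\mathbf W$.
\end{thm}

\end{document}
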